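\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pl}{P_{\mathrm{loss}}}
\newcommand{\Pw}{P_{\mathrm{wait}}}

\begin{document}

\title{Exact Asymptotics of Loss and Delay Probabilities\\ for Many Server Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ servers, renewal arrivals at rate $\lambda$, and i.i.d.\ service times with a continuous distribution of mean one. We find explicit asymptotic equivalents for the steady-state probability that a customer is lost when there is no waiting room, and for the probability that a customer is delayed when the waiting room is unlimited. They are the counterparts of Erlang's B and C formulas for the $GI/GI/n/n$ and $GI/GI/n$ queues. The formulas hold at fixed loads below one, and they remain valid as the load tends to one, provided only that $(n-\lambda)/\sqrt{\lambda}\to\infty$. No moment of the service time beyond the first is required. As illustrations we give closed forms for a bursty arrival stream, and we determine the exact decay of the delay probability under square-root staffing with a large safety margin.
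\end{abstract}

\section{Introduction}

The size of a call center or a hospital ward is usually set by one of two numbers: the probability that a customer is turned away, or the probability that a customer has to wait. Erlang computed both for Poisson arrivals and exponential service. His loss formula survives general service times \cite{Sev}, and both formulas extend to renewal arrivals if service stays exponential \cite{Tak62}. When neither ingredient is Markovian no formula is known, and practice relies on heuristics such as those studied in \cite{Whitt}. The asymptotic theory of large systems began with exponential service \cite{Bor,HW}. For general service it has dealt mostly with fluid and diffusion scales; see \cite{Reed,GG} for queues with waiting and \cite{WC} for loss systems.

In a well staffed system, however, congestion is a rare event, and much less is known about it. Glynn \cite{Glynn} found the logarithmic tail asymptotics of the infinite server queue. Blanchet, Chen and Lam \cite{BCL} lifted them to a sample path large deviations principle, with overflow in loss systems as a leading application. Blanchet and Lam \cite{BL} obtained the exponential decay rate of the steady-state loss probability at a fixed load, for service densities whose tails are lighter than every power. For the delay probability, Goldberg \cite{Gold} proved an upper bound $e^{-\varepsilon\beta^2}$ when $n\approx\lambda+\beta\sqrt\lambda$ and $\beta$ is large. Exact asymptotics are available for some infinite server models with doubly stochastic input \cite{BDM,HM}. To our knowledge, none were known for the $GI/GI/n/n$ or $GI/GI/n$ queue. The difference matters: a decay rate leaves a factor $e^{o(n)}$ undetermined, while at a fixed load one extra server changes the probability only by a constant factor.

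Our main contribution, Theorem \ref{main}, determines both probabilities up to a factor $1+o(1)$. Let $\psi$ be the limiting logarithmic moment generating function of the arrivals, let $\Lambda$ be that of the infinite server queue, and let $\theta$ solve $\lambda\Lambda'(\theta)=n$. Then
\[
\Pw\sim\frac{\sqrt{e^{-\theta}\psi'(\theta)}}{1-e^{-\theta}}\,
\frac{e^{\lambda\Lambda(\theta)-n\theta}}{\sqrt{2\pi\lambda\Lambda''(\theta)}},
\qquad
\Pl\sim\Big(1-\frac{\psi(\theta)}{(e^\theta-1)\psi'(\theta)}\Big)\Pw .
\]
The same formulas cover large deviations and the entire range of moderate deviations, down to the edge of the Halfin--Whitt window. The service distribution enters only through $\Lambda$. It may have infinite variance and need not have a density.

Several of our tools are borrowed. The coupling with an infinite server queue is used in \cite{BL}. Combining a tilt with a local limit theorem is the method of Bahadur and Rao \cite{BR}, and the sequential tilt in Lemma \ref{fixed} is of the kind introduced by Szechtman and Glynn \cite{SG}. Our treatment of short windows follows the double sum method of Pickands \cite{Pick}. The main new work is to pass from infinitely many servers to $n$ servers with vanishing \emph{relative} error. This is delicate for the queue with waiting, because the infinite server queue bounds it from the wrong side and delays generate further delays. We control this feedback by a comparison with a system that readmits rejected customers at a slow fixed rate, followed by a self-bounding inequality for the queue length. The comparison is a relative of those in \cite{Wolff,GG}.

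Section \ref{S2} contains the assumptions, the main result, a heuristic derivation and the basic exponential estimate. Section \ref{S3} studies the infinite server queue. Sections \ref{S4} and \ref{S5} prove the loss formula and the delay formula, and Section \ref{S6} gives examples.

\section{Assumptions, Notation, and Main Result}\label{S2}

We first describe the model. We then state the result, explain informally where its constants come from, and introduce the changes of measure used in the proofs.

\subsection{Assumptions and Notation}

\noindent\textbf{The arrival process.} Let $U$ be a positive non-lattice random variable with mean one and variance $c_a^2$. Put $\kappa(s)=\log Ee^{sU}$ and assume that $\kappa(3a)<\infty$ for some $a>0$. Let $S_k=U_1+\dots+U_k$ be sums of independent copies of $U$. The arrival epochs $(T_k:k\in\mathbb Z)$ form a renewal process with spacings distributed as $U/\lambda$, and $A(J)$ is the number of epochs in $J$. We write $P$ for the time-stationary law and $P^0$ for the Palm law, under which $T_0=0$ and $T_{-k}=-S_k/\lambda$. As in \cite{Glynn,BCL}, let
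\[
\psi(y)=-\kappa^{-1}(-y),\qquad y\ge -y_0:=-\kappa(a),
\qquad\text{so that}\qquad Ee^{y-\psi(y)U}=1 .
\]
The function $\psi$ is smooth, increasing and convex, with $\psi\ge-a$, $\psi(0)=0$, $\psi'(0)=1$ and $\psi''(0)=c_a^2$.

\medskip\noindent\textbf{The service times.} Customer $k$ has service time $V_k>0$. These are i.i.d.\ and independent of the arrivals, with mean one and a continuous distribution function $F$. We write $\bar F=1-F$. Almost surely no departure coincides with an arrival.

\medskip\noindent\textbf{Three systems with the same input.} The \emph{infinite server system} holds
\[
N(t)=\#\{k:T_k\le t<T_k+V_k\}
\]
customers at time $t$. Under $P^0$ we write $N_-=N(0-)$.

The \emph{loss system} has $n$ servers and no waiting room, and it starts empty at time $0$. If $L(J)$ is the number of customers lost during $J$, then
\[
\Pl=\lim_{t\to\infty}\frac{EL((0,t])}{\lambda t}.
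\]
Our proof gives the same asymptotics for the upper and the lower limit, so nothing depends on the existence of this limit.

The \emph{delay system} is the first-come first-served queue with $n>\lambda$ servers. Its stationary waiting times $W_k$ are the finite increasing limits of those of the system started empty in the remote past \cite{KW,Loynes}. In particular $W_k$ is a function of $(T_j:j\le k)$ and $(V_j:j<k)$. Let $X(t)$ be the number of customers in this system and $Q(t)=(X(t)-n)^+$ the number waiting. Then $\Pw=P^0(X(0-)\ge n)$.

\medskip\noindent\textbf{The exponent.} For $\theta\ge0$ define
\[
g_\theta(t)=\log\big(1+(e^\theta-1)\bar F(t)\big),\qquad
\Lambda(\theta)=\int_0^\infty\psi(g_\theta(t))\,dt .
\]
Since $\bar F$ is integrable, $\Lambda$ is smooth. Moreover $\Lambda'(0)=1$, $\Lambda''>0$, and
\[
z:=\Lambda''(0)=1+(c_a^2-1)\int_0^\infty\bar F(t)^2\,dt .
\]
From now on $\theta=\theta(n,\lambda)$ is the solution of $\Lambda'(\theta)=n/\lambda$, and
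\[
I=n\theta-\lambda\Lambda(\theta),\qquad
p=e^{-I}\sqrt{\frac{e^{-\theta}\psi'(\theta)}{2\pi\lambda\Lambda''(\theta)}},\qquad
K(\theta)=\frac1{1-e^{-\theta}}\Big(1-\frac{\psi(\theta)}{(e^\theta-1)\psi'(\theta)}\Big).
\]
The function $K$ is positive because $\psi(\theta)\le\theta\psi'(\theta)$. It extends continuously to zero with $K(0)=(1+c_a^2)/2$.

\subsection{Statement of the Main Result}

\begin{thm}\label{main}
Fix $\bar\theta<\infty$. Let $\lambda\to\infty$, and let $n=n(\lambda)$ satisfy
\[
\frac{n-\lambda}{\sqrt\lambda}\to\infty,\qquad \frac n\lambda\le\Lambda'(\bar\theta).
\]
\begin{enumerate}
\item[(i)] In the loss system, $\Pl\sim K(\theta)\,p$.
\item[(ii)] In the delay system, for any integers $j=j(\lambda)\ge0$ such that $\theta j$ is bounded,
\[
P^0(X(0-)\ge n+j)\sim\frac{e^{-\theta j}}{1-e^{-\theta}}\;p .
\]
In particular $\Pw\sim p/(1-e^{-\theta})$.
\end{enumerate}
\end{thm}

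The supremum of $\Lambda'$ is $\operatorname{ess\,sup}V/\operatorname{ess\,inf}U$. If this ratio is infinite, the second hypothesis only keeps the load $\lambda/n$ away from zero. If it is finite and $n/\lambda$ stays above it by a fixed amount, then $N$ never reaches $n$ in a large system. The theorem does not cover a bounded safety margin $(n-\lambda)/\sqrt\lambda$, a vanishing load, lattice arrivals, or service laws with atoms.

It suffices to prove the theorem along subsequences, so we assume throughout that $\theta\to\theta_*\in[0,\bar\theta]$. Put
\[
x=\theta\sqrt\lambda,\qquad h=x^{-2},\qquad D=n-\lambda .
\]
The hypotheses give
\begin{equation}\label{orders}
x\to\infty,\qquad D\asymp\lambda\theta,\qquad I\asymp\theta D\asymp x^2,\qquad p\asymp e^{-I}/\sqrt\lambda .
\end{equation}
The letters $c$ and $C$ denote positive constants that do not depend on $\lambda$, and inequalities are asserted for large $\lambda$. Note that $x$ may grow arbitrarily slowly. An error factor $e^{-cx^2}$ therefore absorbs powers of $x$ but not powers of $\lambda$.

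\subsubsection{Guessing the Constants: A Heuristic Approach}

Conditioning on $N_-\approx n$ is much like tilting by $e^{\theta N_-}$. A saddle point calculation suggests $P^0(N_-=n+j)\approx e^{-\theta j}p$. The factor $\sqrt{e^{-\theta}\psi'(\theta)}$ in $p$ is a boundary correction, of Euler--Maclaurin type, to the approximation $E^0e^{\theta N_-}\approx e^{\lambda\Lambda(\theta)}$.

Under the tilt, arrivals just before time $0$ occur at rate $\lambda\psi'(\theta)$ and departures at rate $\lambda\psi(\theta)/(e^\theta-1)$. An episode of congestion lasts for a time of order $h$ and reaches a height of order $1/\theta$ above $n$. A customer who arrives during the episode is unlikely to finish within it, so it hardly matters for the departures whether that customer is served, delayed or rejected.

This suggests that $X\approx N$ during the episode, which is part (ii). It also suggests that the lost customers are those who take $N$ to a new record above $n$. By the ballot theorem, the probability of a record is one minus the ratio of the two rates, which gives part (i). What needs proof, beyond these local calculations, is that earlier episodes have a negligible effect.

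\subsection{Construction of Auxiliary Tilted Measures}

We identify a customer with the pair $(u,v)$ of its arrival epoch and service time. A \emph{test function} is a linear combination $\varphi$ of a bounded number of indicators $\one\{u\in J,\ u+v\in J'\}$, with $-y_0\le\varphi\le C$. Here $J$ and $J'$ are intervals, $J$ is bounded above, and at least one of them is bounded below. The basic example is $\one_t(u,v)=\one\{u\le t<u+v\}$. Let $\|\varphi\|$ be the supremum norm, and put
\[
\langle\varphi\rangle=\sum_k\varphi(T_k,V_k),\qquad
|\varphi|_1=\int E|\varphi(u,V)|\,du,\qquad
\Psi(\varphi)=\int\psi\big(\log Ee^{\varphi(u,V)}\big)\,du .
\]
Thus $\langle\one_t\rangle=N(t)$ and $\Psi(\theta\one_t)=\Lambda(\theta)$. Under $P^0$ we use only test functions that vanish for $u>0$, and we leave out customer $0$, so that $\langle\one_0\rangle=N_-$.

The \emph{tilt} of $P$ or $P^0$ by $\varphi$ is the probability measure with density proportional to $e^{\langle\varphi\rangle}$. The tilts by $\theta\one_0$ are denoted by $P_\theta$ and $P^0_\theta$. The following estimate is proved in Section \ref{tech1}.

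\begin{lemma}\label{mgf}
Under $P$ and under $P^0$, $\ \big|\log Ee^{\langle\varphi\rangle}-\lambda\Psi(\varphi)\big|\le C\|\varphi\|$.
\end{lemma}

We use it together with an expansion of $\Psi$. Define the bilinear form
\[
[\varphi,\chi]=\int\big(E[\varphi\chi]+(c_a^2-1)E\varphi\,E\chi\big)\,du ,
\]
where the expectations are over $V$. The derivative of $\xi\mapsto\psi(\log Ee^{\xi})$ in the direction $\chi$ is
\[
\psi'(\log Ee^\xi)\frac{E[\chi e^\xi]}{Ee^\xi}
=E\chi+E[\xi\chi]+(c_a^2-1)E\xi\,E\chi+O(\|\xi\|^2E|\chi|).
\]
Integrating along the segment from $\varphi$ to $\varphi+\chi$, and then over $u$, gives
\begin{align}
\Psi(\varphi+\chi)-\Psi(\varphi)
&=\int E\chi\,du+[\varphi,\chi]+\tfrac12[\chi,\chi]+O\big((\|\varphi\|+\|\chi\|)^2|\chi|_1\big)\label{T2}\\
&=\int E\chi\,du+O\big((\|\varphi\|+\|\chi\|)\,|\chi|_1\big).\label{T1}
\end{align}
For $\chi=\one_{t'}-\one_t$ we have $\int E\chi\,du=0$ and $|\chi|_1\le2|t'-t|$.

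\section{The Infinite Server System}\label{S3}

For an interval $J$ let $N^*(J)$ be the maximum of $N$ on the closure of $J$, and let $Y(J)=(N^*(J)-n)^+$. The intervals $J_i=(ih,(i+1)h]$ are called \emph{windows}. We state five lemmas, derive the main result of this section from them, and then prove them. The first three are upper bounds.

\begin{lemma}\label{osc}
Fix $r,T>0$. Let $\hat P$ be the tilt of $P$ by a test function with $0\le\varphi\le2\theta$, and let $Z(t)=\theta(N(s+th)-N(s))$. Then $\hat E\exp(r\sup_{t\le T}Z(t))\le C$, uniformly in $s$ and $\varphi$. If $\theta_*=0$, then $Z$ is tight on $[0,T]$ under $\hat P$, with continuous limit points.
\end{lemma}

\begin{lemma}\label{smooth}
There is $\delta_0>0$, with $\bar F(\delta_0)\ge1/3$, such that the following holds. Let $[s,t]$ have length at most $\delta_0$. Let $\hat P$ be the tilt of $P$, or of $P^0$ if $t\le0$, by a nonnegative combination of functions $\one_u$, $u\in[s,t]$, with bounded total weight. Let $w\ge0$ and $M$ be functions of the increments of $N$ on $[s,t]$. Then for $u\in[s,t]$ the function $f(m)=\hat E[w;\,N(u)+M=m]$ satisfies
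\[
f(m)\le\frac{C(\hat Ew^2)^{1/2}}{\sqrt\lambda},\qquad
|f(m+1)-f(m)|\le\frac{C(\hat Ew^2)^{1/2}}{\lambda}.
\]
Under $P^0$, $N(0)$ is to be read as $N_-$.
\end{lemma}

\begin{lemma}\label{two}
(a) Under $P$, and under $P^0$ if $s,t\le0$,
\[
E\exp\big\{\tfrac\theta2\langle\one_s+\one_t\rangle-\theta n\big\}\le Ce^{-I-cx^2\min(|t-s|,1)} .
\]
(b) For $j\ge0$ let $H_j=\frac12(N^*(J_0)+N^*(J_j))-n$. Under $P$,
\[
Ee^{\theta H_j}\le Ce^{-I-c\min(j,x^2)},\qquad
EH_j^+\le Cp\,\theta^{-2}\big(e^{-cj}+e^{-cx^2}\big).
\]
\end{lemma}

The next two lemmas describe the tilted system near time $0$. In both, $\theta'$ is any sequence with $\theta'/\theta\to1$.

\begin{lemma}\label{fixed}
Suppose $\theta_*>0$. Then
\[
E^0e^{\theta'N_-}\sim\sqrt{e^{-\theta_*}\psi'(\theta_*)}\;e^{\lambda\Lambda(\theta')} .
\]
Under $P^0_{\theta'}$, the arrival epochs and the departure epochs before time $0$, multiplied by $-\lambda$, converge jointly in law to two independent point processes. The first is a renewal process with spacing law $e^{\theta_*-\psi(\theta_*)u}P(U\in du)$, which has mean $1/\psi'(\theta_*)$. The second is a Poisson process of rate $\mu=\psi(\theta_*)/(e^{\theta_*}-1)$.
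\end{lemma}

\begin{lemma}\label{brown}
Suppose $\theta_*=0$, and let $\sigma^2=1+c_a^2$. Under $P_{\theta'}$ the process $\theta(N(th)-N(0))$, $t\ge0$, converges in law to $\sigma B(t)-\sigma^2t/2$, where $B$ is a standard Brownian motion.
\end{lemma}

\begin{thm}\label{inf}
(a) We have $P^0(N_-=n+j)\le Ce^{-\theta j}p$ for all $j\in\mathbb Z$, and $P^0(N_-=n+j)\sim e^{-\theta j}p$ whenever $\theta|j|$ is bounded.

(b) Let $Y_T=Y((0,Th])$. Then
\[
\lim_{T\to\infty}\ \limsup_{\lambda\to\infty}\ \Big|\frac{\theta^2EY_T}{Tp}-K(\theta_*)\Big|=0 .
\]
\end{thm}

\begin{proof}
We begin with a weighted local limit theorem. We work under $P^0$, or, if $\theta_*=0$, under either law. For this step we drop the superscript and write $N=\langle\one_0\rangle$. Let $w$ and $M$ be as in Lemma \ref{smooth}, for an interval containing $0$, with $M$ integer valued. Suppose that
\begin{itemize}
\item $E_\theta w^2$ is bounded, and $M/\sqrt\lambda\to0$ in $P_\theta$-probability;
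\item $E_{\theta'}w\to w_*$ whenever $\theta'=\theta+y/\sqrt\lambda$ with $y$ a fixed real number.
\end{itemize}
By Lemma \ref{fixed} if $\theta_*>0$, and by Lemma \ref{mgf} if $\theta_*=0$,
\[
E_\theta\big[we^{y(N-n)/\sqrt\lambda}\big]
=e^{-yn/\sqrt\lambda}\,\frac{Ee^{\theta'N}}{Ee^{\theta N}}\,E_{\theta'}w
\ \longrightarrow\ w_*e^{y^2\Lambda''(\theta_*)/2}.
\]
So the measures $E_\theta[w;(N-n)/\sqrt\lambda\in\cdot\,]$ converge weakly to $w_*$ times a centered normal law. The same is true with $N+M$ in place of $N$. By Lemma \ref{smooth}, $\sqrt\lambda\,E_\theta[w;N+M=m]$ is bounded and uniformly Lipschitz as a function of $(m-n)/\sqrt\lambda$. The Arzel\`a--Ascoli theorem now gives
\begin{equation}\label{llt}
\sqrt\lambda\,E_\theta[w;\,N+M=n+j]\to\frac{w_*}{\sqrt{2\pi\Lambda''(\theta_*)}}\qquad\text{whenever }j=o(\sqrt\lambda).
\end{equation}
This covers all $j=O(1/\theta)$, because $x\to\infty$.

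For (a), write
\[
P^0(N_-=n+j)=e^{-\theta j}\,E^0e^{\theta(N_--n)}\,P^0_\theta(N_-=n+j).
\]
By the same two lemmas, the middle factor is asymptotic to $\sqrt{e^{-\theta}\psi'(\theta)}\,e^{-I}$. Apply Lemma \ref{smooth} and \eqref{llt} with $w=1$ and $M=0$.

For (b), suppose first that $\theta_*=0$. Take $M=N^*((0,Th])-N(0)$ and $w=e^{\theta M}$. Then
\[
EY_T=Ee^{\theta(N(0)-n)}\sum_{j\ge1}je^{-\theta j}E_\theta[w;\,N(0)+M=n+j].
\]
By Lemmas \ref{osc} and \ref{brown}, \eqref{llt} applies with $w_*=E\exp\max_{t\le T}(\sigma B(t)-\sigma^2t/2)$. Since $\sum_j je^{-\theta j}\sim\theta^{-2}$, and Lemma \ref{smooth} provides domination, $\theta^2EY_T/p\to w_*$. Girsanov's theorem at the hitting time of $y>0$ gives
\[
P\Big(\max_{t\le T}(\sigma B(t)-\sigma^2t/2)\ge y\Big)=e^{-y}P\Big(\max_{t\le T}(\sigma B(t)+\sigma^2t/2)\ge y\Big).
\]
Hence $w_*=1+E\max_{t\le T}(\sigma B(t)+\sigma^2t/2)=\sigma^2T/2+O(\sqrt T)$, and $\sigma^2/2=K(0)$.

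Now suppose that $\theta_*>0$. The difference $Y_T-(N(0)-n)^+$ counts the arrivals in $(0,Th]$ that take $N$ to a new record above $n$. Let $\mathcal R_s$ be the event that $N(t)\le N_-$ for all $t\in[-s/\lambda,0)$. By Campbell's formula,
\begin{equation}\label{records}
EY_T=E(N(0)-n)^++\int_0^{T/\theta^2}P^0(N_-\ge n,\ \mathcal R_s)\,ds .
\end{equation}
The first term is at most $Cp$, by Lemma \ref{two}(b) with $j=0$.

Let $S'_k$ and $\Pi(\cdot)$ be the renewal epochs and the Poisson counting process of Lemma \ref{fixed}. For almost every $s$, that lemma gives
\[
P^0_{\theta'}(\mathcal R_s)\to q(s):=P\big(\Pi(u)\le\#\{k\ge1:S'_k<u\}\text{ for all }u\le s\big).
\]
Apply \eqref{llt} with $w=\one_{\mathcal R_s}$ and sum over $j\ge0$ as in part (a). The integrand in \eqref{records}, divided by $p$, is bounded and tends to $q(s)/(1-e^{-\theta_*})$.

The ballot theorem \cite{Tak67} says that i.i.d.\ nonnegative integer variables $\xi_i$ with mean $m<1$ satisfy $P(\xi_1+\dots+\xi_k<k\text{ for all }k\ge1)=1-m$. Therefore, as $s\to\infty$,
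\[
q(s)\downarrow P\big(\Pi(S'_k)<k\text{ for all }k\ge1\big)=1-\mu/\psi'(\theta_*).
\]
Divide \eqref{records} by $Tp/\theta^2$, and let $\lambda\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Proofs of Technical Results}\label{tech1}

\begin{proof}[Proof of Lemma \ref{mgf}]
We first prove a bound for products along the renewal sequence. Let $\gamma:[0,\infty)\to[-y_0,C]$ have total variation $v\le C$, and put $\eta=\psi\circ\gamma$. Let $\nu$ be a measure of mass at most $v$ with $|\gamma(s')-\gamma(s)|\le\nu[s,s']$ for $s<s'$. Suppose that a kernel $k$ satisfies
\begin{equation}\label{kernel}
0<k(s,u)\le Ce^{au},\qquad
|\log k(s,u)-\gamma(s)+\eta(s)u|\le C(1+u)\,\nu[s,s+u].
\end{equation}
We claim that, with $S_0=0$ and for all $i$,
\begin{equation}\label{product}
e^{-Cv}\le E\Pi_i\le e^{Cv},\qquad\text{where }\Pi_i=\prod_{j<i}k(S_j,U_{j+1}).
\end{equation}

Put $\omega(s)=\int e^{-a|r-s|}\nu(dr)$ and $\Omega(s)=\int_s^\infty\omega(r)\,dr\le2v/a$. Then $\nu[s,s+u]\le e^{au}\omega(s)$. Also $\Omega(s)-\Omega(s+u)\ge\omega(s)m(u)$, where $m(u)=(1-e^{-au})/a$. Since $Ee^{\gamma(s)-\eta(s)U}=1$ and $\kappa(3a)<\infty$, \eqref{kernel} yields
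\[
|Ek(s,U)-1|\le C_0\,\omega(s),\qquad k(s,u)\ge c\,e^{-Cu}.
\]
We show that for a large constant $b$ and all $s$,
\begin{equation}\label{barrier}
E\big[k(s,U)e^{-b\omega(s)m(U)}\big]\le1\le E\big[k(s,U)e^{b\omega(s)m(U)}\big].
\end{equation}
The right side is at least $1-C_0\omega+b\,\omega E[k\,m]$, which is at least $1$ for large $b$. The left side is at most $1+C_0\omega-f(b\omega)$, where
\[
f(y)=cE\big[e^{-CU}(1-e^{-ym(U)})\big]
\]
is increasing and concave with $f(0)=0$. Let $\omega_0=f(1)/C_0$ and take $b\ge1/\omega_0$. If $\omega\le\omega_0$, concavity gives $f(b\omega)\ge C_0\omega$. If $\omega>\omega_0$, the left side is at most $CE[e^{aU-b\omega_0m(U)}]$, which tends to zero as $b\to\infty$. This proves \eqref{barrier}. Consequently $\Pi_ie^{b\Omega(S_i)}$ is a supermartingale and $\Pi_ie^{-b\Omega(S_i)}$ is a submartingale, and \eqref{product} follows.

Now let $\gamma$ also be integrable, so that $|\gamma|\le v$. The kernel $k(s,u)=\exp(\gamma(s+u)-\int_s^{s+u}\eta)$ satisfies \eqref{kernel}, and for it $\Pi_i=\exp(\sum_{j=1}^i\gamma(S_j)-\int_0^{S_i}\eta)$. Fatou's lemma, applied with $\gamma^+$ in place of $\gamma$, shows that $\exp\sum_j\gamma^+(S_j)$ is integrable. Dominated convergence then gives
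\begin{equation}\label{renewal}
\Big|\log E\exp\sum_{j\ge1}\gamma(S_j)-\int_0^\infty\eta\Big|\le Cv .
\end{equation}
The same bound holds if the first point has the equilibrium law $U_e$. To see this, condition on $U_e$ and use $-\min(a,Cv)\le\eta\le Cv$ together with $Ee^{aU_e}<\infty$. These give $|\log E\exp(-\int_0^{U_e}\eta)|\le Cv$ by Jensen's inequality.

Finally, $Ee^{\langle\varphi\rangle}=E\exp\sum_kg(T_k)$ with $g(u)=\log Ee^{\varphi(u,V)}$. The function $e^\varphi-1$ is a combination of boundedly many indicators of the stated form, with coefficients $O(\|\varphi\|)$. Each function $u\mapsto\one_J(u)P(u+V\in J')$ is integrable and has variation at most $4$. So $g$ is integrable and has variation $O(\|\varphi\|)$. Apply \eqref{renewal} to $\gamma(s)=g(u_0-s/\lambda)$, where $u_0=0$ under $P^0$, and $u_0$ lies to the right of the support of $g$ under $P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
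By Lemma \ref{mgf} and \eqref{T1}, $\hat Ee^{yA(J)}\le C$ whenever $y\ge0$ and $\lambda|J|$ are bounded. If $\theta_*>0$ this proves the lemma, since $\sup_{t\le T}Z(t)\le\theta A((s,s+Th])$.

Let $\theta_*=0$. The same two results give, for $|y|\le y_0$,
\[
\hat Ee^{y(N(u')-N(u))}\le C\exp\{C\lambda|u'-u|\,|y|\,(\theta+|y|)\}.
\]
Taking for $y$ a fixed multiple of $\theta$ shows that every exponential moment of $Z(t)$ is bounded. Taking $y=\pm y_0(\lambda|u'-u|)^{-1/2}$ shows that $\hat E|Z(t')-Z(t)|^8\le C|t'-t|^4$ when $|t'-t|\ge\theta^2$. By the Cauchy--Schwarz inequality, for such $t,t'$,
\[
\hat E|e^{rZ(t')}-e^{rZ(t)}|^4\le C|t'-t|^2 .
\]
Apply Kolmogorov's criterion to the polygonal interpolations of $Z$ and $e^{rZ}$ on the grid $\theta^2\mathbb Z$. The first is tight, and the maximum of the second is bounded in $L^4$.

Each of the $O(\theta^{-2})$ grid intervals corresponds to a time interval of length $1/\lambda$. Let $A^*$ be the largest number of arrivals in one of them. Inside a grid interval, $Z$ is at most its left-end value plus $\theta A^*$, and at least its right-end value minus $\theta A^*$. Since $\hat Ee^{A^*}\le C\theta^{-2}$, Jensen's inequality gives $\hat Ee^{2r\theta A^*}\le(C\theta^{-2})^{2r\theta}\to1$. Both assertions follow.
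\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Choose $r_1<r_2$ and $\delta_0>0$ with $F(r_1)=1/3$ and $F(r_2+\delta_0)=2/3$. Let $\mathcal K$ be the set of customers with $s-T_k\in[r_1,r_2]$ and $T_k+V_k\notin(s,t]$. Let $\xi$ be the number of them with $T_k+V_k>t$. Let $\mathcal G$ be generated by the arrival epochs, the set $\mathcal K$, and the service times of the customers outside $\mathcal K$.

For $u\in[s,t]$ the variable $N(u)-\xi$ is $\mathcal G$-measurable, and hence so are $w$ and $M$. Before tilting, and given $\mathcal G$, $\xi$ is a sum of $|\mathcal K|$ independent Bernoulli variables with odds in $[1/3,3]$. The tilt multiplies these odds by a bounded factor. So the conditional characteristic function of $\xi$ is at most $e^{-c|\mathcal K|y^2}$ in modulus for $|y|\le\pi$. By Fourier inversion,
\[
\hat P(\xi=m\mid\mathcal G)\le\frac C{\sqrt{1+|\mathcal K|}},\qquad
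|\hat P(\xi=m+1\mid\mathcal G)-\hat P(\xi=m\mid\mathcal G)|\le\frac C{1+|\mathcal K|}.
\]
Adding $-y_0\one\{s-u\in[r_1,r_2],\ u+v\le s\}$ to the tilting function lowers $\Psi$ by at least a positive constant. Lemma \ref{mgf} therefore gives $\hat Ee^{-y_0|\mathcal K|}\le Ce^{-c\lambda}$, whence $\hat E(1+|\mathcal K|)^{-2}\le C\lambda^{-2}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
(a) Let $\tau=t-s\ge0$ and $\varphi=\frac\theta2(\one_s+\one_t)$. For fixed $u$ put
\[
G(y)=\log E\exp\{\theta((1-y)\one_s+y\one_t)\},\qquad 0\le y\le1 .
\]
Then $G''\ge\theta^2e^{-\theta}\operatorname{Var}(\one_t-\one_s)$, and so
\[
G(\tfrac12)\le\tfrac12(G(0)+G(1))-c\theta^2\operatorname{Var}(\one_t-\one_s).
\]
The function $\psi$ is convex and $\psi'\ge1$ on $[0,\infty)$. Integrating over $u$, and keeping the variance term only for $u\le s$, we get
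\[
\Psi(\varphi)\le\Lambda(\theta)-c\theta^2\int_0^\infty q_\tau(r)(1-q_\tau(r))\,dr,\qquad q_\tau(r)=F(r+\tau)-F(r).
\]
We have $\int q_\tau=\int_0^\tau\bar F$, and $\sup q_\tau\to0$ as $\tau\to0$. So the last integral in the display is at least $c\tau$ for small $\tau$. It is positive for every $\tau>0$, because $q_\tau$ is continuous, is not identically zero, and vanishes at infinity. By Fatou's lemma it is lower semicontinuous in $\tau$, and its lower limit as $\tau\to\infty$ is at least $\int F\bar F>0$. It is therefore at least $c\min(\tau,1)$. Now apply Lemma \ref{mgf}.

(b) Take $s=0$ and $t=jh$, and let $\hat P$ be the tilt by $\varphi$. Then $e^{\theta H_j}=w\,e^{\langle\varphi\rangle-\theta n}$, where
\[
w=\exp\{\tfrac\theta2(N^*(J_0)-N(0))+\tfrac\theta2(N^*(J_j)-N(jh))\}.
\]
Lemma \ref{osc} gives $\hat Ew^2\le C$, so the first bound follows from (a). Next,
\[
EH_j^+\le Ce^{-I-c\min(j,x^2)}\,\hat E[wH_j^+e^{-\theta H_j}].
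\]
Suppose $(j+1)h\le\delta_0$. Since $H_j$ takes values in $\frac12\mathbb Z$, Lemma \ref{smooth} bounds the last expectation by $C\lambda^{-1/2}\sum_{m\ge1}me^{-\theta m/2}\le C\lambda^{-1/2}\theta^{-2}$. Otherwise $j\ge cx^2$. We then bound the expectation by $C/\theta=Cx\lambda^{-1/2}\theta^{-2}$ and absorb $x$ in the exponential factor.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fixed}]
Only the convergence $\theta'\to\theta_*$ is used, so we write $\theta$ for $\theta'$. Put $g=g_\theta$ and $\eta=\psi\circ g$, and let $g_*,\eta_*$ correspond to $\theta_*$.

\emph{Change of measure.} Let $\tilde P$ be the law under which $(S_j)$ is a Markov chain whose step from $s$ has law $e^{g(s/\lambda)-\eta(s/\lambda)u}P(U\in du)$. Let $R(r)=\min\{S_j:S_j>r\}-r$. Then
\[
\sum_{j\ge0}\eta(S_j/\lambda)U_{j+1}=\lambda\Lambda(\theta)+\Gamma,\qquad
\Gamma=\int_0^\infty R(\lambda t)\,(-d\eta(t)).
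\]
Change measure on the first $i$ steps, use $g(0)=\theta$, and let $i\to\infty$ by monotone convergence. For every nonnegative function $f$ of the arrival epochs we obtain
\begin{equation}\label{com}
E^0[fe^{\theta N_-}]=e^{\lambda\Lambda(\theta)-\theta}\,\tilde E[fe^\Gamma].
\end{equation}
Choose $q>1$ with $(q-1)\psi(\theta)\le a$. The kernel
\[
k(s,u)=\exp\Big\{g(s/\lambda)-\eta(s/\lambda)u+q\int_s^{s+u}\big(\eta(s/\lambda)-\eta(r/\lambda)\big)dr\Big\}
\]
satisfies \eqref{kernel} with $\gamma(s)=g(s/\lambda)$. By \eqref{product}, $\tilde Ee^{q\Gamma}\le C$. Thus $e^\Gamma$ is uniformly integrable.

\emph{Averaging.} Fix $s>0$. Let $\zeta(r)$ be either $R(r)$ or $\#\{j\ge1:S_j\in[r,r+s]\}$. Let $\bar\zeta(t)$ be the limit as $r\to\infty$ of the mean of $\zeta(r)$ in the renewal process with spacing law $e^{g_*(t)-\eta_*(t)u}P(U\in du)$. By the renewal theorem for non-lattice laws, in the two cases,
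\[
\bar\zeta(t)=\frac{\kappa''+(\kappa')^2}{2\kappa'}(-\eta_*(t))
\qquad\text{and}\qquad\bar\zeta(t)=s\,\psi'(g_*(t)).
\]
We claim that for every bounded continuous $w$,
\begin{equation}\label{avg}
\int_0^\infty\big(\zeta(\lambda t)-\bar\zeta(t)\big)w(t)\,dF(t)\to0\qquad\text{in }L^2(\tilde P).
\end{equation}

Every step of the chain exceeds a fixed positive number with probability at least $c$, and has a tail bounded by $Ce^{-au}$. So all moments of $\zeta(r)$ are bounded, uniformly in $r$ and in starting points below $r$.

Fix $t>0$ and a large constant $M$, and let $\tau$ be the first $j$ with $S_j>\lambda t-M$. On $[\lambda t-M,\lambda t+s]$ the step laws converge uniformly in total variation to the spacing law above, and the number of steps needed to cross this interval is tight. From step $\tau$ until the crossing, the chain can therefore be coupled with that renewal process, with probability tending to one. The overshoot $S_\tau-\lambda t+M$ is tight, uniformly in $M$. Hence
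\[
\lim_{M\to\infty}\limsup_{\lambda\to\infty}\tilde E\big(\tilde E[\zeta(\lambda t)\mid S_1,\dots,S_\tau]-\bar\zeta(t)\big)^2=0 .
\]
For $t'<t$ and large $\lambda$, $\zeta(\lambda t')$ is a function of $S_1,\dots,S_\tau$. It follows that
\[
\tilde E\big[(\zeta(\lambda t')-\bar\zeta(t'))(\zeta(\lambda t)-\bar\zeta(t))\big]\to0 .
\]
Since $F$ has no atoms, \eqref{avg} follows by bounded convergence.

\emph{The constant.} We have $-d\eta=(e^\theta-1)\psi'(g)e^{-g}\,dF$, and this density converges uniformly. By \eqref{avg}, in $\tilde P$-probability,
\[
\Gamma\to\int_0^{\psi(\theta_*)}\frac{\kappa''+(\kappa')^2}{2\kappa'}(-y)\,dy=\tfrac12\log\psi'(\theta_*)+\tfrac12\theta_* .
\]
Here we used $\kappa(-\psi(\theta))=-\theta$ and $\kappa'(-\psi(\theta))=1/\psi'(\theta)$. So $e^\Gamma$ converges in $L^1$ to a constant, and \eqref{com} with $f=1$ gives the first assertion. It also shows that the total variation distance between the laws of $(S_j)$ under $P^0_\theta$ and under $\tilde P$ tends to zero. This gives the limit of the arrival epochs.

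\emph{The departures.} Under $P^0_\theta$ the service times are independent given the arrival epochs. Customer $-k$ departs during $[-s/\lambda,0]$ with conditional probability
\[
e^{-g(S_k/\lambda)}\big(F(S_k/\lambda)-F((S_k-s)/\lambda)\big).
\]
These probabilities tend to zero uniformly in $k$. By the uniform continuity of $g$, their sum is
\[
(1+o(1))\int_0^\infty\#\{k\ge1:S_k\in[\lambda t,\lambda t+s]\}\,e^{-g(t)}\,dF(t).
\]
By \eqref{avg}, this converges in probability to $s\int\psi'(g_*)e^{-g_*}dF=s\mu$. By the Poisson limit theorem for superpositions, the conditional law of the scaled departure process converges in probability to the Poisson law of rate $\mu$. This also gives the asymptotic independence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{brown}]
Lemma \ref{osc} gives tightness. We have $[\one_s,\one_t]=\varrho(|t-s|)$, where
\[
\varrho(\tau)=\int_0^\infty\bar F(r+\tau)\big(1+(c_a^2-1)\bar F(r)\big)dr .
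\]
With $q_\tau$ as in the proof of Lemma \ref{two},
\[
\varrho(0)-\varrho(\tau)=\int_0^\tau\bar F+\frac{c_a^2-1}2\Big(\int_0^\tau\bar F^2+\int_0^\infty q_\tau^2\Big)=\frac{\sigma^2\tau}2+o(\tau).
\]
Fix $0=t_0<\dots<t_m$ and real numbers $y_1,\dots,y_m$. Take $\varphi=\theta'\one_0$ and $\chi=\theta\sum_iy_i(\one_{t_ih}-\one_{t_{i-1}h})$. Since $\lambda\theta^2h=1$,
\[
\lambda[\varphi,\chi]\to-\frac{\sigma^2}2\sum_iy_i(t_i-t_{i-1}),\qquad
\lambda[\chi,\chi]\to\sigma^2\sum_iy_i^2(t_i-t_{i-1}).
\]
The remainder in \eqref{T2}, multiplied by $\lambda$, is $O(\theta)$, and so is the error in Lemma \ref{mgf}. Thus $E_{\theta'}e^{\langle\chi\rangle}$ converges to the joint moment generating function of the increments of $\sigma B(t)-\sigma^2t/2$.
\end{proof}

\section{The Loss System}\label{S4}

We now compare the number of losses in a short interval with the overshoot $Y$ of the infinite server system.

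\begin{proof}[Proof of Theorem \ref{main}(i)]
Call a customer a \emph{ghost} if it was lost or arrived before time $0$. Let $G(t)$ be the number of ghosts present in the infinite server system at time $t\ge0$. Then $N(t)-G(t)\le n$, with equality at every loss epoch. Whether customer $k$ is lost does not depend on $V_k$.

Consider an interval $J$ of length $|J|$. At the last loss epoch in $J$, every customer lost during $J$ with $V_k>|J|$ is present as a ghost. Therefore
\begin{equation}\label{ghost}
\#\{k\text{ lost during }J:\ V_k>|J|\}\le Y(J).
\end{equation}
Fix an integer $T$, and let $J=(s,s+Th]$ with $s=mTh$, $m\ge0$. Taking expectations in \eqref{ghost} gives
\begin{equation}\label{upper}
\bar F(Th)\,EL(J)\le EY_T .
\end{equation}

In the other direction, $N(t)-n\le G(t)\le G(s)+L(J)$ on $J$, so
\begin{equation}\label{lower}
Y(J)\le L(J)+G(s)\one\{Y(J)>0\}.
\end{equation}
The customers who arrived before time $0$ contribute $\lambda\int_s^\infty\bar F$ to $EG(s)$. For $i\ge0$ let $G_i$ be the contribution to $G(s)$ of the customers lost during the window $J'_i=(s-(i+1)h,s-ih]$. Let $\xi_k$ indicate that customer $k$ is lost during $J'_i$. Let $\mathcal E_k$ be the event that the infinite server system, with customer $k$ removed, holds at least $n$ customers at some time in $J$. Then
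\[
\{Y(J)>0\}\subset\mathcal E_k\subset\{N^*(J)\ge n\},
\]
and $V_k$ is independent of $(\xi_k,\mathcal E_k)$. A customer counted in $G_i$ has $V_k>ih$. Using \eqref{ghost} for $J'_i$, we obtain
\begin{align*}
E[G_i;\,Y(J)>0]&\le\bar F(ih)\sum_kE[\xi_k;\,\mathcal E_k]
=\frac{\bar F(ih)}{\bar F(h)}\sum_kE[\xi_k;\,V_k>h,\ \mathcal E_k]\\
&\le\frac{\bar F(ih)}{\bar F(h)}\,E[Y(J'_i);\,N^*(J)\ge n]
\le\frac{2\bar F(ih)}{\bar F(h)}\sum_{j=1}^TEH_{i+j}^+ .
\end{align*}
The last step splits $J$ into $T$ windows and uses stationarity. Now $\sum_{i\ge0}\bar F(ih)\le1+x^2$. By Lemma \ref{two}(b) and \eqref{lower},
\[
EY_T\le EL(J)+\lambda\int_s^\infty\bar F+Cp\,\theta^{-2}\big(1+Tx^2e^{-cx^2}\big),
\]
where $c$ and $C$ do not depend on $T$.

Average this inequality and \eqref{upper} over $m=0,1,2,\dots$, with $\lambda$ fixed. Since $\lambda Th=T/\theta^2$,
\[
\frac{\theta^2EY_T}{Tp}-\frac CT-Cx^2e^{-cx^2}\ \le\ \frac{\Pl}p\ \le\ \frac{\theta^2EY_T}{\bar F(Th)\,Tp}.
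\]
Let $\lambda\to\infty$ and then $T\to\infty$, and apply Theorem \ref{inf}(b).
\end{proof}

\section{The Delay System}\label{S5}

Customer $k$ is in the delay system during $[T_k,T_k+W_k+V_k)$. Hence
\begin{equation}\label{Delta}
\Delta(s):=X(s)-N(s)=\#\{k:\text{ customer $k$ is waiting at time }s-V_k\}\ \ge0 .
\end{equation}
We must show that $\Delta$ is small compared with $1/\theta$, even given that the system is congested.

Call a quantity \emph{negligible} if it is at most $Ce^{-I-cx^2}$ for some $c,C>0$. These constants may depend on parameters that are held fixed as $\lambda\to\infty$. By \eqref{orders}, a negligible quantity is $o(p/\theta)$, and its product with $D$ is $o(p/\theta^2)$.

The first lemma rules out long queues, and the second is the estimate we need. Both are proved at the end of the section.

\begin{lemma}\label{apriori}
For $\varepsilon>0$ let
\[
\mathcal B_s(\varepsilon)=\{Q(s-t)>\varepsilon D(1+t)\text{ for some }t\ge0\}.
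\]
Then $\sup_sP^0(\mathcal B_s(\varepsilon))$ is negligible.
\end{lemma}

\begin{lemma}\label{feedback}
For every $\varepsilon>0$, $\ P^0(\Delta(0)>\varepsilon/\theta,\ X(0)>n)=o(p/\theta)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Under $P^0$ we have $X(0-)=X(0)-1=N_-+\Delta(0)$. By Lemma \ref{feedback},
\[
P^0(N_-\ge n+j)\le P^0(X(0-)\ge n+j)\le P^0(N_-\ge n+j-\lfloor\varepsilon/\theta\rfloor)+o(p/\theta).
\]
By Theorem \ref{inf}(a), $P^0(N_-\ge n+i)\sim e^{-\theta i}p/(1-e^{-\theta})$ whenever $\theta|i|$ is bounded. The two outer bounds thus differ by a factor of at most $e^\varepsilon+o(1)$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Proofs of Technical Results}

\begin{proof}[Proof of Lemma \ref{apriori}]
We work under $P$ until the last step. We will choose a large integer $b$ and then a small $\varepsilon'>0$.

\emph{An admission rule.} Let $\nu=\lceil\varepsilon'D\rceil$. Add to the input a \emph{token} at each time in $\nu^{-1}\mathbb Z$, carrying an independent service time with law $F$. Customers and tokens are both called \emph{items}. Let $N^+$ be the number of items in the infinite server system.

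Divide time into \emph{cells} $(i/m_0,(i+1)/m_0]$, where $m_0\ge1/\delta_0$ is a fixed integer. An item arriving at time $t$ is \emph{rejected} if $N^+(t)$, less the number of previously rejected items of the same cell that are present at $t$, exceeds $n$. Otherwise it is \emph{admitted}. This rule has three properties. It is stationary under integer shifts. Each decision depends only on the epochs and on the service times of earlier items. At most $n$ admitted items are ever present together.

\emph{Comparison with the delay system.} Consider the customers who arrive after some time $-t_0$. An admitted customer starts service at once, and a rejected customer joins a buffer. When a token is admitted and the buffer is not empty, one customer leaves the buffer and starts service, using the service time of the token. The buffer content $Q'$ satisfies
\begin{equation}\label{buffer}
Q'(t)\le\sup_{s\le t}\big(\#\{\text{rejected items in }(s,t]\}-\#\{\text{tokens in }(s,t]\}\big).
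\end{equation}

Let $\tau'_1<\tau'_2<\dots$ be the times at which customers start service in this system. By the second property, the service times used at these instants are i.i.d.\ with law $F$ and independent of the arrival epochs. Give them, in the same order, to a first-come first-served queue started empty at $-t_0$, and call its start times $\tau_k$.

Then $\tau_k\le\tau'_k$ for all $k$. Indeed, suppose this holds for all smaller indices. By time $\tau'_k$ at least $k$ customers have arrived, and at most $n-1$ of the first $k-1$ services are unfinished in the buffered system. By the induction hypothesis the same is true in the first-come first-served queue, so its $k$-th service has started by then.

The length of that queue is therefore at most $Q'$ at all times. Letting $t_0\to\infty$, we may bound the probability of $\mathcal B_0(\varepsilon)$ by that of the same event for the right side of \eqref{buffer}.

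\emph{Rejections in a cell.} In this step the constants do not depend on $b$ or $\varepsilon'$. For a cell $J$ let $L_J$ be the number of rejections, and let $Y_J^+=(\max_JN^+-n)^+$. The number of tokens present at some time in $J$ is independent of $N$, and it is a sum of independent Bernoulli variables with mean $O(\nu)$. Its moment generating function at $\theta$ is thus at most $e^{C\theta\nu}\le Ce^{C_1\varepsilon'x^2}$. A cell is covered by $O(x^2)$ windows, so Lemma \ref{two}(b) gives
\begin{align}
P(Y_J^+>y)&\le Cx^2e^{-I+C_1\varepsilon'x^2-\theta y}\qquad(y\ge0),\nonumber\\
P(Y_J^+>0,\ Y_{J'}^+>0)&\le Cx^4e^{-I+C_1\varepsilon'x^2-c_1x^2}\label{twocells}
\end{align}
for distinct non-adjacent cells $J,J'$.

A rejection in $J$ implies $Y_J^+>0$. As in \eqref{ghost}, at most $Y_J^+$ of the items rejected in $J$ have service time above $1/m_0$. Given that a first rejection occurs, the service times of the successive rejected items are i.i.d., and each exceeds $1/m_0$ with probability at least $1/3$. Hoeffding's inequality yields, for integers $\ell\ge1$,
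\begin{equation}\label{onecell}
P(L_J\ge\ell)\le P(Y_J^+>\ell/6)+P(Y_J^+>0)e^{-\ell/18}\le Cx^2e^{-I+C_1\varepsilon'x^2-c_2\theta\ell}.
\end{equation}

\emph{Rejections in a block.} The $i$-th \emph{block} $(-ib,-(i-1)b]$, $i\ge1$, contains $\nu b$ tokens and $bm_0$ cells. Let $e_i=(L_i-\nu b/2)^+$, where $L_i$ is the number of rejections in this block. If no two non-adjacent cells contain rejections, then at most two cells do. Hence, summing over the cells of the block,
\[
e_i\le\sum_J(L_J-\nu b/4)^++\tfrac14m_0\nu b^2\,\one\{\text{two non-adjacent cells contain rejections}\}.
\]
We have $\theta\nu\ge c_3\varepsilon'x^2$. Choose $b$ with $c_2c_3b/4>C_1$, and then $\varepsilon'$ with $C_1\varepsilon'<c_1$ and $4b\varepsilon'\le\varepsilon$. By \eqref{twocells} and \eqref{onecell}, $Ee_1/\nu$ is negligible.

The sequence $(e_i)$ is stationary. By the maximal ergodic inequality, the event
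\begin{equation}\label{maxerg}
e_1+\dots+e_m\le m\nu b/2\qquad\text{for all }m\ge1
\end{equation}
fails with probability at most $2Ee_1/(\nu b)$, which is negligible. Suppose that \eqref{maxerg} holds, and let an interval $(s,-t]$ meet the blocks $i_1,\dots,i_2$. It contains at most $(i_2-i_1+1)\nu b/2+i_2\nu b/2$ rejections and at least $(i_2-i_1-1)\nu b$ tokens. Since $i_1\le1+t/b$, the difference is at most
\[
\nu b(i_1+3)/2\le2\nu b(1+t)\le\varepsilon D(1+t).
\]
Thus $P(\mathcal B_0(\varepsilon))$ is negligible, for every $\varepsilon>0$.

\emph{Passage to the Palm law.} If $0<u\le1$, then $\mathcal B_{s+u}(\varepsilon)\subset\mathcal B_{s+1}(\varepsilon/2)$. By Campbell's formula and H\"older's inequality, for any $q>1$,
\[
P^0(\mathcal B_s(\varepsilon))\le\lambda^{-1}E[A((0,1]);\,\mathcal B_{s+1}(\varepsilon/2)]\le C_q\,P(\mathcal B_0(\varepsilon/2))^{1-1/q}.
\]
Here the moments of $A((0,1])/\lambda$ are bounded by Lemma \ref{mgf}. Since $I\le Cx^2$, the right side is negligible when $q$ is large.
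\end{proof}

\begin{proof}[Proof of Lemma \ref{feedback}]
Fix $\delta\in(0,1)$. We will choose $\varepsilon_1$ small in terms of $\delta$, and then $\varepsilon_2$ small in terms of $\varepsilon_1$.

\emph{Truncation.} Put $m(v)=\varepsilon_2D(1+v)$. Let $\xi_k(s,v)$ indicate that at time $s-v$ customer $k$ is waiting and is among the first $m(v)$ customers in line. Put $\hat\Delta(s)=\sum_k\xi_k(s,V_k)$. By \eqref{Delta}, $\hat\Delta(s)=\Delta(s)$ outside $\mathcal B_s(\varepsilon_2)$.

The function $\xi_k(s,\cdot)$ is determined by the arrival epochs and $(V_j:j<k)$, and
\[
\sum_k\int\xi_k(s,v)\,dF(v)\le\int m\,dF=2\varepsilon_2D .
\]
The exponential supermartingale for sums of indicators therefore gives
\[
E^0e^{y\hat\Delta(s)}\le\exp\{2\varepsilon_2D(e^y-1)\},\qquad y>0 .
\]
With $y=\log(1/\varepsilon_2)$ we get
\[
P^0(\hat\Delta(s)>\varepsilon_1D)\le\exp\{D(2-\varepsilon_1\log(1/\varepsilon_2))\}.
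\]
Since $I+x^2\le CD$, this is negligible for small $\varepsilon_2$. By Lemma \ref{apriori},
\begin{equation}\label{crude}
\sup_sP^0(\Delta(s)>\varepsilon_1D)\quad\text{is negligible}.
\end{equation}

Let $\mathcal C=\{N(0)\ge n-\varepsilon_1D\}$ and $\Xi=\hat\Delta(0)\one_{\mathcal C}$. We estimate $E^0\Xi$ by separating long and short service times.

\emph{Long service times.} If $Q(-v)>0$ and $\Delta(-v)\le\varepsilon_1D$, then $N(-v)\ge n-\varepsilon_1D$. By Lemma \ref{two}(a), for $v>\delta$,
\[
P^0(Q(-v)>0,\ \mathcal C)\le P^0(\Delta(-v)>\varepsilon_1D)+Ce^{-I-c\delta x^2+\varepsilon_1\theta D}.
\]
For small $\varepsilon_1$ this is negligible, uniformly in $v>\delta$, by \eqref{crude}.

When $\xi_k(0,V_k)=1$, customer $k$ has left the infinite server system by time $0$. In that case $\mathcal C$ coincides with the event $\mathcal C_k$ defined in the same way with customer $k$ removed. Moreover $\mathcal C_k\subset\mathcal C$, and $V_k$ is independent of $(\xi_k(0,\cdot),\mathcal C_k)$. Hence
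\begin{align}
E^0\Big[\sum_k\xi_k(0,V_k)\one\{V_k>\delta\};\,\mathcal C\Big]
&=\int_\delta^\infty\sum_kE^0[\xi_k(0,v);\,\mathcal C_k]\,dF(v)\nonumber\\
&\le\int_\delta^\infty m(v)\,P^0(Q(-v)>0,\ \mathcal C)\,dF(v)=o(p/\theta^2).\label{far}
\end{align}

\emph{Short service times.} Put $\bar m=2\varepsilon_2D$ and $\hat Q=\min(Q,\bar m)$. Let $\mathcal W_k$ be the interval of time during which customer $k$ is waiting and is among the first $\bar m$ in line. Since $P^0$ is invariant under shifts of the customer index,
\[
E^0\sum_k\xi_k(0,V_k)\one\{V_k\le\delta\}
\le E^0\sum_k\one\{-V_k\in\mathcal W_k,\ V_k\le\delta\}
=E^0\sum_{i\ge1}\one\{T_i\in V_0+\mathcal W_0,\ V_0\le\delta\}.
\]
The interval $\mathcal W_0$, the variable $V_0$ and the sequence $(T_i:i\ge1)$ are independent. The expected number of these epochs in an interval of length $\ell$ is at most $C(1+\lambda\ell)$. So the right side is at most
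\[
CF(\delta)\big(P^0(\mathcal W_0\ne\emptyset)+\lambda E^0|\mathcal W_0|\big).
\]
We have $P^0(\mathcal W_0\neq\emptyset)\le P^0(Q(0)\ge1)\le E^0\hat Q(0)$. By Campbell's formula and the Palm inversion formula,
\[
\lambda E^0|\mathcal W_0|\le E\hat Q(0)=\lambda E^0\int_0^{T_1}\hat Q(t)\,dt\le E^0\hat Q(0).
\]
The last step holds because $Q$ does not increase between arrivals and $T_1$ is independent of $Q(0)$. Together with \eqref{far}, this gives
\begin{equation}\label{self1}
E^0\Xi\le CF(\delta)\,E^0\hat Q(0)+o(p/\theta^2),
\end{equation}
where $C$ does not depend on $\delta$, $\varepsilon_1$ or $\varepsilon_2$.

\emph{Closing the inequality.} Outside the event $\mathcal B_0(\varepsilon_2)\cup\{\Delta(0)>\varepsilon_1D\}$, whose probability is negligible,
\[
\Delta(0)\one\{X(0)>n\}\le\Xi,\qquad\text{and hence}\qquad Q(0)\le(N(0)-n)^++\Xi .
\]
Theorem \ref{inf}(a) gives $E^0(N(0)-n)^+\le Cp/\theta^2$. Since $\hat Q\le\bar m=O(D)$,
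\begin{equation}\label{self2}
E^0\hat Q(0)\le(C+o(1))\,p/\theta^2+E^0\Xi .
\end{equation}
The left side is finite. For small $\delta$, \eqref{self1} and \eqref{self2} therefore imply $E^0\Xi\le(CF(\delta)+o(1))p/\theta^2$. By Markov's inequality,
\[
P^0(\Delta(0)>\varepsilon/\theta,\ X(0)>n)\le\big(CF(\delta)/\varepsilon+o(1)\big)\,p/\theta .
\]
Since $F(\delta)\to0$ as $\delta\to0$, the lemma follows.
\end{proof}

\section{Examples}\label{S6}

The first example evaluates the formulas at a fixed load. The second concerns loads close to one.

\bigskip\noindent\textbf{Example 1.} (\emph{Closed forms.}) We start with two checks. For Poisson arrivals, $\psi(\theta)=\Lambda(\theta)=e^\theta-1$ and $K\equiv1$, and $p$ is Stirling's approximation to $e^{-\lambda}\lambda^n/n!$. This agrees with Erlang's loss formula. For exponential service, $\Lambda'(\theta)=\psi(\theta)/(1-e^{-\theta})$. The equation for $\theta$ then reads $e^{-\theta}=E\exp\{-n(1-e^{-\theta})U/\lambda\}$, so $e^{-\theta}$ is the classical geometric ratio of the $GI/M/n$ queue \cite{Tak62}.

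Now take a bursty stream, with $U$ gamma distributed of shape $1/2$, so that $c_a^2=2$ and $\psi(y)=(e^{2y}-1)/2$. Let $F$ be any continuous distribution of mean one, and put $\alpha=\int_0^\infty\bar F^2$. With $b=e^\theta-1$ we find $\Lambda(\theta)=b+\alpha b^2/2$. Thus $b$ is the positive root of $(1+b)(1+\alpha b)=n/\lambda$, and Theorem \ref{main} becomes
\[
\Pw\sim\frac{1+b}{b}\,p,\qquad
\Pl\sim\frac{3+2b}{2(1+b)}\,p,\qquad
p=\frac{(1+b)^{-n}e^{\lambda(b+\alpha b^2/2)}}{\sqrt{2\pi\lambda(1+\alpha+2\alpha b)}} .
\]
For this stream, the service distribution affects both asymptotic equivalents only through the number $\alpha=E\min(V_1,V_2)$.

\bigskip\noindent\textbf{Example 2.} (\emph{Square-root staffing with a large margin.}) Write $n=\lambda+\beta\sqrt\lambda$, and let $\bar\Phi$ be the standard normal tail function.

\begin{corollary}
If $\beta\to\infty$ and $\beta^3=o(\sqrt\lambda)$, then
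\[
\Pw\sim\bar\Phi(\beta/\sqrt z),\qquad
\Pl\sim\frac{1+c_a^2}2\,\frac{e^{-\beta^2/(2z)}}{\sqrt{2\pi z\lambda}} .
\]
Moreover, if $n=\lceil\lambda+\beta\sqrt\lambda\rceil$ with $\beta$ fixed, then
\[
\lim_{\beta\to\infty}\ \limsup_{\lambda\to\infty}\ \Big|\frac{\Pw}{\bar\Phi(\beta/\sqrt z)}-1\Big|=0 .
\]
\end{corollary}

\begin{proof}
Taylor's formula gives $\theta\sim\beta/(z\sqrt\lambda)$ and $I=\beta^2/(2z)+O(\beta^3/\sqrt\lambda)$. The first two statements follow from Theorem \ref{main} and the relation $\bar\Phi(y)\sim e^{-y^2/2}/(y\sqrt{2\pi})$. If the last statement failed, we could choose $\beta_k\to\infty$ and $\lambda_k\ge\beta_k^7$ along which the ratio stays away from one. This would contradict the first statement.
\end{proof}

Under our assumptions, the last statement replaces the bound $e^{-\varepsilon\beta^2}$ of \cite{Gold} by an asymptotic equivalent. The exact exponent is $\beta^2/(2z)$. It depends on the service distribution through $\int\bar F^2$ and not through the variance, which may be infinite.

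\begin{thebibliography}{99}

\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.}, 31:1015--1027, 1960.

\bibitem{BCL} J.~Blanchet, X.~Chen, and H.~Lam. Two-parameter sample path large deviations for infinite-server queues. \emph{Stochastic Systems}, 4:206--249, 2014. arXiv:1207.5164.

\bibitem{BL} J.~Blanchet and H.~Lam. Rare-event simulation for many-server queues. \emph{Math. Oper. Res.}, 39:1142--1178, 2014. arXiv:1201.3422.

\bibitem{BDM} J.~Blom, K.~De~Turck, and M.~Mandjes. Refined large deviations asymptotics for Markov-modulated infinite-server systems. arXiv:1608.04250, 2016.

\bibitem{Bor} A.~A. Borovkov. \emph{Stochastic Processes in Queueing Theory}. Springer, 1976.

\bibitem{GG} D.~Gamarnik and D.~A. Goldberg. Steady-state $GI/GI/n$ queue in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.}, 23:2382--2419, 2013.

\bibitem{Glynn} P.~W. Glynn. Large deviations for the infinite server queue in heavy traffic. In \emph{Stochastic Networks}, IMA Vol. Math. Appl. 71, pages 387--394. Springer, 1995.

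\bibitem{Gold} D.~A. Goldberg. On the steady-state probability of delay and large negative deviations for the $GI/GI/n$ queue in the Halfin--Whitt regime. arXiv:1307.0241, 2013.

\bibitem{HW} S.~Halfin and W.~Whitt. Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.}, 29:567--588, 1981.

\bibitem{HM} M.~Heemskerk and M.~Mandjes. Exact asymptotics in an infinite-server system with overdispersed input. arXiv:1909.10263, 2019.

\bibitem{KW} J.~Kiefer and J.~Wolfowitz. On the theory of queues with many servers. \emph{Trans. Amer. Math. Soc.}, 78:1--18, 1955.

\bibitem{Loynes} R.~M. Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.}, 58:497--520, 1962.

\bibitem{Pick} J.~Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.}, 145:51--73, 1969.

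\bibitem{Reed} J.~Reed. The $G/GI/N$ queue in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.}, 19:2211--2269, 2009.

\bibitem{Sev} B.~A. Sevastyanov. An ergodic theorem for Markov processes and its application to telephone systems with refusals. \emph{Theory Probab. Appl.}, 2:104--112, 1957.

\bibitem{SG} R.~Szechtman and P.~W. Glynn. Rare-event simulation for infinite server queues. In \emph{Proceedings of the Winter Simulation Conference}, 2002.

\bibitem{Tak62} L.~Tak\'acs. \emph{Introduction to the Theory of Queues}. Oxford University Press, 1962.

\bibitem{Tak67} L.~Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.

\bibitem{WC} M.~Wang and P.~Chakraborty. Volterra--Skorokhod reflection and fluid limits of loss queues. arXiv:2610.22607, 2026.

\bibitem{Whitt} W.~Whitt. Heavy-traffic approximations for service systems with blocking. \emph{AT\&T Bell Lab. Tech. J.}, 63:689--708, 1984.

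\bibitem{Wolff} R.~W. Wolff. Upper bounds on work in system for multichannel queues. \emph{J. Appl. Probab.}, 24:547--551, 1987.

\end{thebibliography}

\end{document}
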